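\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\bb}{{\boldsymbol b}}
\newcommand{\bq}{{\boldsymbol q}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\by}{{\boldsymbol y}}
\newcommand{\bz}{{\boldsymbol z}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A short proof of Siegel's lemma with additional conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Fukshansky bounds the height of a point that lies in a given subspace $W$ of $K^N$, where $K$ is a number field, and avoids finitely many subspaces of smaller dimension. We give a short self-contained proof. Its main step bounds the number of lattice points in a ball by counting the cosets of one sublattice, and needs only Cramer's rule and Hadamard's inequality. The same argument gives a constant independent of $N$ and the best possible exponent on the height of $W$.
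\end{abstract}

\maketitle

\section{Introduction and notation}

Siegel's lemma, which goes back to Thue \cite{thue} and Siegel \cite{siegel}, says that an underdetermined homogeneous linear system has a nonzero solution of small height. Over number fields it takes the following form, a consequence of the work of Bombieri and Vaaler. Throughout, $K$ is a number field of degree $d$, with discriminant $\cD_K$ and ring of integers $O_K$. The heights $H$ and $\cH$ are defined later in this section.

\begin{thm}[\cite{BV}] \label{thm:siegel}
Every subspace $W \subseteq K^N$ of dimension $w \geq 1$ contains a point $\bx \neq 0$ with $H(\bx) \leq N^{1/2} |\cD_K|^{1/(2d)} \cH(W)^{1/w}$.
\end{thm}

Fukshansky asked for a point that avoids a finite collection of subspaces as well as the origin. Our purpose is to give a simple proof of his result, Theorem 1.2 of \cite{F2}.

\begin{thm}[\cite{F2}] \label{thm:main}
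Let $1 \leq s < w \leq N$ and $M \geq 1$ be integers, and put $l = \lfloor N/2 \rfloor$. Suppose that $W \subseteq K^N$ is a subspace of dimension $w$, and that $V_1,\dots,V_M \subseteq K^N$ are nonzero subspaces of dimension at most $s$. Then some $\bx \in W \setminus \bigcup_{i=1}^M V_i$ satisfies
\begin{equation} \label{eq:main}
H(\bx) \leq \cC_{K,N}(w,s)\, \cH(W)^d \left\{ \left( \sum_{i=1}^M \frac{1}{\cH(V_i)^d} \right)^{\frac{1}{(w-s)d}} + M^{\frac{1}{(w-s)d+1}} \right\},
\end{equation}
where
$$\cC_{K,N}(w,s) = 2^{w(d+3)} |\cD_K|^{\frac{w}{2}} \left( (wd)^w \binom{Nd}{ld}^{\frac{1}{2d}} \right)^{\frac{1}{w-s}}.$$
\end{thm}

Our proof allows the factor in front of the braces to be lowered to
\begin{equation} \label{eq:factor}
\left( (9wd)^{\frac{w}{2}} |\cD_K|^{\frac{w}{2d}} \cH(W) \right)^{\frac{1}{w-s}}.
\end{equation}
An example in section 4 shows that this exponent on $\cH(W)$ is sharp for every $K$.
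\smallskip

The problem was first treated over $\mathbb Q$ in \cite{F1}. Gaudron \cite{G} and Gaudron and R\'emond \cite{GR} generalized and improved Fukshansky's bounds in the adelic setting; see the summary in \cite[Section 1]{HT}. In view of their work we claim no priority for the improvement (\ref{eq:factor}). Two other short arguments are known, but they prove different bounds. In \cite{F3}, a small basis of $W$ and the Combinatorial Nullstellensatz give a point of height $\ll M^{1/d}\cH(W)$. Henk and Thiel \cite{HT} obtain a bound for lattices that involves the sum of the reciprocals of the first minima of the forbidden sublattices. Neither implies (\ref{eq:main}). Indeed, if the $V_i$ have very large heights and share a short vector, these bounds have order $M^{1/d}$ and $M$ respectively, while (\ref{eq:main}) has order at most $M^{1/(d+1)}$.
\smallskip

Section 2 contains two counting lemmas for Euclidean lattices. We derive Theorem \ref{thm:main} from them in section 3, and record some consequences in section 4.
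\bigskip

We now fix notation. Let $\sigma_1,\dots,\sigma_d$ be all the embeddings of $K$ into $\mathbb C$, applied to vectors and matrices entry by entry, and let $\|\cdot\|$ be the Euclidean norm. For nonzero $\bx \in K^N$, let $\fa(\bx)$ be the fractional ideal generated by its coordinates, and set
$$H(\bx)^d = \frac{\prod_{j=1}^d \max_i |\sigma_j(x_i)|}{\Norm \fa(\bx)}, \qquad \cH(\bx)^d = \frac{\prod_{j=1}^d \|\sigma_j(\bx)\|}{\Norm \fa(\bx)}.$$
If the columns of a matrix $X$ form a basis of a nonzero subspace $V \subseteq K^N$, then $\cH(V) = \cH(\Gr(X))$, where $\Gr(X)$ is the vector of maximal minors of $X$. These are the heights of \cite{F2}, with the contributions of the finite places collected into an ideal norm. They are all at least $1$, because $\Norm \fa(\bx) \leq \prod_j |\sigma_j(x_i)|$ whenever $x_i \neq 0$.

Write $\sigma = (\sigma_1,\dots,\sigma_d) : K^N \to \mathbb C^{Nd}$, and regard $\mathbb C^{Nd}$ as a real Euclidean space. A nonzero integral ideal has norm at least $1$, so
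\begin{equation} \label{eq:norm}
1 \leq H(\bx) \leq \|\sigma(\bx)\| \qquad \text{for all nonzero } \bx \in O_K^N.
\end{equation}
Hence, if $V$ has dimension $u \geq 1$, then $\Lambda(V) = \sigma(V \cap O_K^N)$ is a lattice of rank $ud$ whose nonzero vectors have length at least $1$. Its determinant is given by Schmidt's classical formula (\cite{schmidt}; see also \cite[Theorem 2]{thunder}):
\begin{equation} \label{eq:det}
\Delta(V) := \det \Lambda(V) = |\cD_K|^{u/2}\, \cH(V)^d.
\end{equation}

This formula is quoted in \cite{F2} with a different embedding, so we recall its proof in our normalization. Take $X$ with entries in $O_K$, and let $\fa = \fa(\Gr(X))$. Let $\omega_1,\dots,\omega_d$ be an integral basis of $K$ and $T = (\sigma_j(\omega_i))_{j,i}$, so that $|\det T| = |\cD_K|^{1/2}$. The lattice $\sigma(XO_K^u)$ has basis matrix $Y = \diag(\sigma_1(X),\dots,\sigma_d(X))\,(T \otimes I_u)$. The matrix $Y^*Y$ is real, since complex conjugation permutes the $\sigma_j$, and so it is the Gram matrix of this basis. By the Cauchy--Binet formula,
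$$\det \sigma(XO_K^u) = |\det T|^u \prod_{j=1}^d \|\sigma_j(\Gr(X))\| = |\cD_K|^{u/2}\, \cH(V)^d \Norm \fa.$$
Finally, $(V \cap O_K^N)/XO_K^u$ is the torsion submodule of $O_K^N/XO_K^u$. The Smith normal form of $X$ over the localization of $O_K$ at each prime shows that its order is $\Norm \fa$, which gives (\ref{eq:det}).
\smallskip

From \cite{F2} we keep the plan of showing that $W$ has more short integral points than all the $V_i$ together. The simplification lies in the counting. In \cite{F2}, each lattice is projected to a suitable coordinate subspace, a triangular basis of the image is chosen, and two estimates for lattice points in cubes are imported from \cite{F1}.\footnote{We refer to the arXiv version of \cite{F2}. The choice of a triangular basis there needs modification when $d>1$. For real quadratic $K$, the image of $O_K^N$ in $\mathbb R^{2N}$ has no vector with exactly one nonzero coordinate, and hence no triangular basis.} The resulting lower bound holds only for large cubes, and this threshold is the source of the factor $\cH(W)^d$. We need none of these steps, nor Theorem \ref{thm:siegel}, successive minima or volumes of sections. We only ask whether the short vectors of $\Lambda(V_i)$ have rank $sd$. If they do, a tuple of them with maximal determinant gives the first term in the braces of (\ref{eq:main}). If they do not, a congruence gives the second.

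Each of these devices is classical, and is credited in section 2. The closest earlier argument known to us is in \cite[Section 2]{HT}. Henk and Thiel compare a volume lower bound with the congruence bound. They remark that a Blichfeldt-type inequality of Henze \cite{henze} could be used instead to bring in determinants, but that one then has no control over the dimensions and volumes of the sections that arise. The point of Lemma \ref{lem:upper} below is that Theorem \ref{thm:main} requires no such control: any drop in rank already saves a factor of the radius.

\section{Lattice points in balls}

A lattice is a nonzero discrete subgroup of a Euclidean space, and its determinant is its covolume in its own real span. We write $B_R$ for the closed ball of radius $R$ about the origin. Our lower bound is Blichfeldt's averaging principle \cite{blichfeldt}.

\begin{lem} \label{lem:lower}
If $\Lambda$ is a lattice of rank $n$ and $R>0$, then
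$$|\Lambda \cap B_R| \geq \frac{R^n}{n^{n/2} \det \Lambda}.$$
\end{lem}

\begin{proof}
In the span of $\Lambda$, take a cube $Q$ of diameter $R$ and a fundamental parallelepiped $P$ of $\Lambda$. Then
$$\int_P |\Lambda \cap (Q - \bz)|\, d\bz = \sum_{\by \in \Lambda} \Vol (Q \cap (P+\by)) = \Vol(Q) = \frac{R^n}{n^{n/2}}.$$
So some translate of $Q$ contains at least $R^n/(n^{n/2}\det \Lambda)$ points of $\Lambda$. Subtracting one of these points from each of them gives as many points of $\Lambda \cap B_R$.
\end{proof}

The upper bound has two cases. The first is Minkowski's congruence argument, as used in \cite{BHW}. The second is a weak form of the Blichfeldt-type inequalities discussed in \cite{henze}. We prove it by the extremal choice familiar from Auerbach's lemma on normed spaces.

\begin{lem} \label{lem:upper}
Let $\Lambda$ be a lattice of rank at most $m$ whose nonzero vectors have length at least $1$. If $R \geq 1$, then
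$$|\Lambda \cap B_R| \leq \max \left\{ \frac{(3R)^m}{\det \Lambda},\ (3R)^{m-1} \right\}.$$
\end{lem}

\begin{proof}
Let $S = \Lambda \cap B_R$, let $\Gamma$ be the group generated by $S$, and let $r$ be its rank.

Suppose that $r \leq m-1$, and put $q = \lfloor 3R \rfloor > 2R$. Nonzero vectors of $q\Gamma$ are longer than $2R$, so the points of $S$ lie in distinct cosets of $q\Gamma$ in $\Gamma$. Hence $|S| \leq q^r \leq (3R)^{m-1}$.

Suppose that $r=m$, so that $\Lambda$ also has rank $m$. Choose $\bb_1,\dots,\bb_m \in S$ to maximize $\delta = |\det(\bb_1,\dots,\bb_m)|$, computed in orthonormal coordinates on the span of $\Lambda$. Then $\delta>0$, and $\delta \leq R^m$ by Hadamard's inequality. Let $\bx = \sum_j t_j \bb_j$ be a point of $S$. Replacing $\bb_j$ by $\bx$ multiplies the determinant by $t_j$, so $|t_j| \leq 1$ for every $j$. The sublattice $\sum_j \mathbb Z \bb_j$ has $\delta/\det \Lambda$ cosets in $\Lambda$. The coset of $\bx$ determines each $t_j$ modulo $1$, which leaves at most three values for it. Hence $|S| \leq 3^m \delta / \det \Lambda \leq (3R)^m/\det \Lambda$.
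\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The two lemmas lead directly to a more precise statement, in which $\Delta$ is as in (\ref{eq:det}).

\begin{thm} \label{thm:sharp}
Under the hypotheses of Theorem \ref{thm:main}, put $k = (w-s)d$ and
$$A = (9wd)^{\frac{wd}{2}} \Delta(W), \qquad R = \max \left\{ \left( A \sum_{i=1}^M \frac{1}{\Delta(V_i)} \right)^{\frac{1}{k}},\ (AM)^{\frac{1}{k+1}} \right\}.$$
Then some $\bx \in (W \cap O_K^N) \setminus \bigcup_{i=1}^M V_i$ satisfies $H(\bx) \leq R$.
\end{thm}

\begin{proof}
Let $n = wd$ and $m = sd$, so that $n = m+k$ and $A = 3^n n^{n/2} \Delta(W)$. By the choice of $R$,
$$R \geq 1, \qquad \sum_{i=1}^M \frac{1}{\Delta(V_i)} \leq \frac{R^k}{A}, \qquad M \leq \frac{R^{k+1}}{A}.$$
By (\ref{eq:norm}), Lemma \ref{lem:upper} applies to each $\Lambda(V_i)$. Together with Lemma \ref{lem:lower} for $\Lambda(W)$, it gives
\begin{align*}
\sum_{i=1}^M |\Lambda(V_i) \cap B_R| &\leq (3R)^m \sum_{i=1}^M \frac{1}{\Delta(V_i)} + (3R)^{m-1} M \\
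&\leq (3^m + 3^{m-1}) \frac{R^n}{A} < \frac{3^n R^n}{A} \leq |\Lambda(W) \cap B_R|.
\end{align*}
So there is a point $\bx \in W \cap O_K^N$ with $\|\sigma(\bx)\| \leq R$ that lies in no $V_i$. In particular $\bx \neq 0$, and $H(\bx) \leq R$ by (\ref{eq:norm}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $A \geq 1$ and $\Delta(V_i) \geq \cH(V_i)^d$. Therefore $R$ is at most $A^{1/k}$ times the expression in braces in (\ref{eq:main}). By (\ref{eq:det}), $A^{1/k}$ is the quantity (\ref{eq:factor}), and so
\[
A^{1/k} \leq 3^w (wd)^{\frac{w}{w-s}} |\cD_K|^{\frac{w}{2}} \cH(W)^d \leq \cC_{K,N}(w,s)\, \cH(W)^d. \qedhere
\]
\end{proof}

\section{Corollaries}

Both applications given in \cite{F2} follow from Theorem \ref{thm:sharp}. To state them, put $c_K(w) = (9wd)^{w/2} |\cD_K|^{w/(2d)}$, so that $A = (c_K(w) \cH(W))^d$. The first application provides a point at which a decomposable form does not vanish.

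\begin{cor}
Let $L_1,\dots,L_M$ be linear forms in $N \geq 2$ variables, with nonzero coefficient vectors $\bq_1,\dots,\bq_M \in K^N$. Then $\prod_{i=1}^M L_i(\bx) \neq 0$ for some $\bx \in O_K^N$ with
$$H(\bx) \leq c_K(N) \max \left\{ \left( \sum_{i=1}^M \frac{1}{\cH(\bq_i)^d} \right)^{\frac{1}{d}},\ M^{\frac{1}{d+1}} \right\} \leq c_K(N) M^{\frac{1}{d}}.$$
\end{cor}

\begin{proof}
Take $W = K^N$, $V_i = \ker L_i$ and $s = N-1$ in Theorem \ref{thm:sharp}. Then $\cH(W)=1$. Up to order and signs, the maximal minors of a basis matrix of $V_i$ are proportional to the coordinates of $\bq_i$, so $\cH(V_i) = \cH(\bq_i)$.
\end{proof}

The second application extends a subspace by a vector of small height. It is the case $M=1$, $s=w-1$ of Theorem \ref{thm:sharp}.

\begin{cor}
Let $V \subset W \subseteq K^N$ be subspaces of dimensions $w-1 \geq 1$ and $w$. Then $W = V + K\bx$ for some $\bx \in O_K^N$ with
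$$H(\bx) \leq c_K(w) \max \left\{ \frac{\cH(W)}{\cH(V)},\ \cH(W)^{\frac{d}{d+1}} \right\}.$$
\end{cor}

Finally, the exponent on $\cH(W)$ in (\ref{eq:factor}) cannot be lowered for any $K$, $w$ and $s$. Take $N = 2w-s$, $M=1$ and a positive integer $t$, and let
$$W = \{ (\by, a_1, ta_1, \dots, a_{w-s}, ta_{w-s}) : \by \in K^s,\ a_1,\dots,a_{w-s} \in K \}.$$
Let $V_1$ be the subspace of $W$ on which all the $a_j$ vanish. Then $\cH(V_1) = 1$ and $\cH(W) = (1+t^2)^{(w-s)/2}$. Every $\bx \in W \setminus V_1$ has a pair of coordinates $(a,ta)$ with $a \neq 0$. Hence
$$H(\bx) \geq H(a,ta) = t \geq 2^{-1/2}\, \cH(W)^{\frac{1}{w-s}},$$
and $t$ may be taken arbitrarily large.

\begin{thebibliography}{99}

\bibitem{BHW}
U.~Betke, M.~Henk and J.~M. Wills.
\newblock Successive-minima-type inequalities.
\newblock {\em Discrete Comput. Geom.}, 9:165--175, 1993.

\bibitem{blichfeldt}
H.~F. Blichfeldt.
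\newblock A new principle in the geometry of numbers, with some applications.
\newblock {\em Trans. Amer. Math. Soc.}, 15:227--235, 1914.

\bibitem{BV}
E.~Bombieri and J.~D. Vaaler.
\newblock On Siegel's lemma.
\newblock {\em Invent. Math.}, 73:11--32, 1983.

\bibitem{F1}
L.~Fukshansky.
\newblock Integral points of small height outside of a hypersurface.
\newblock {\em Monatsh. Math.}, 147:25--41, 2006.

\bibitem{F2}
L.~Fukshansky.
\newblock Siegel's lemma with additional conditions.
\newblock {\em J. Number Theory}, 120:13--25, 2006. arXiv:math/0409375.

\bibitem{F3}
L.~Fukshansky.
\newblock Algebraic points of small height missing a union of varieties.
\newblock {\em J. Number Theory}, 130:2099--2118, 2010.

\bibitem{G}
\'E.~Gaudron.
\newblock G\'eom\'etrie des nombres ad\'elique et lemmes de Siegel g\'en\'eralis\'es.
\newblock {\em Manuscripta Math.}, 130:159--182, 2009.

\bibitem{GR}
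\'E.~Gaudron and G.~R\'emond.
\newblock Lemmes de Siegel d'\'evitement.
\newblock {\em Acta Arith.}, 154:125--136, 2012.

\bibitem{HT}
M.~Henk and C.~Thiel.
\newblock Restricted successive minima.
\newblock {\em Pacific J. Math.}, 269:341--354, 2014.

\bibitem{henze}
M.~Henze.
\newblock A Blichfeldt-type inequality for centrally symmetric convex bodies.
\newblock {\em Monatsh. Math.}, 170:371--379, 2013.

\bibitem{schmidt}
W.~M. Schmidt.
\newblock On heights of algebraic subspaces and diophantine approximations.
\newblock {\em Ann. of Math. (2)}, 85:430--472, 1967.

\bibitem{siegel}
C.~L. Siegel.
\newblock \"Uber einige Anwendungen diophantischer Approximationen.
\newblock {\em Abh. Preuss. Akad. Wiss. Phys.-Math. Kl.}, Nr.~1, 1929.

\bibitem{thue}
A.~Thue.
\newblock \"Uber Ann\"aherungswerte algebraischer Zahlen.
\newblock {\em J. Reine Angew. Math.}, 135:284--305, 1909.

\bibitem{thunder}
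J.~L. Thunder.
\newblock An asymptotic estimate for heights of algebraic subspaces.
\newblock {\em Trans. Amer. Math. Soc.}, 331:395--424, 1992.

\end{thebibliography}

\end{document}
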